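\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title{Large Gauss sums from subgroups of logarithmic size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{conj}{Conjecture}
\newtheorem{thm}{Theorem}
\newtheorem{prob}{Probability Result}
\newtheorem{numb}{Number Theory Result}
\newtheorem{claim}{Claim}
\newtheorem*{hyp}{Hypothesis L}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Mah}{\mathfrak{M}}

\begin{document}

\begin{abstract}
Montgomery, Vaughan and Wooley conjectured that the Gauss sum
$\sum_{x \bmod p} e(ax^k/p)$ has modulus at most
$(1+o(1))\sqrt{2kp\log(kp)}$. This would imply that a subgroup $H$ of
$\F_p^*$ is equidistributed whenever $|H|/\log p\to\infty$. We prove a lower
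bound for the exponential sum over the powers of $2$ modulo a prime factor $p$
of the cyclotomic number $\Phi_n(2)$, with $n$ even: it reaches a proportion
about $(\log p)/\log\Phi_n(2)$ of its trivial bound. Hence the conjectured
bound fails by an unbounded factor, and the equidistribution statement fails
too, provided $\Phi_n(2)$ has a prime factor exceeding some fixed power of
itself along a sequence with $n/\varphi(n)\to\infty$.

This proviso is expected to hold but is unproved, so our disproof is
conditional. Unconditionally, we find subgroups of order
$(2e^{\gamma}+o(1))\log p$ with no cancellation at all, whose Gauss sums exceed
$94\%$ of the conjectured bound. We also show that the equidistribution
statement is false for sets of multiplicative doubling less than $2$.
\end{abstract}

\maketitle

\section{Introduction}
Let $p$ be a large prime, let $k\geq 2$ divide $p-1$, and write
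$e(t)=e^{2\pi i t}$. Our subject is the largest size of the Gauss sums
\[
S_k(p,a):=\sum_{x \bmod p} e(ax^k/p), \qquad p\nmid a .
\]
The non-zero $k$-th powers form a subgroup $H\leq\F_p^*$ of order $n=(p-1)/k$,
and $S_k(p,a)=1+k\sum_{h\in H}e(ah/p)$. So it is equivalent to study
\[
M(H):=\max_{p\nmid a}\Bigl|\sum_{h\in H}e(ah/p)\Bigr| ,
\]
a notation that we shall use for arbitrary subsets $H$ of $\F_p$.

The classical bound $|S_k(p,a)|\leq (k-1)\sqrt p$ is trivial once $n<\sqrt p$.
Heath-Brown and Konyagin~\cite{hbk} obtained strong estimates some way below
this point. Bourgain, Glibichuk and Konyagin~\cite{bgk} proved a power saving
for $n\geq p^{\delta}$, and Bourgain~\cite{bourgain} showed that $M(H)=o(n)$
even when $n\geq p^{C/\log\log p}$. Kowalski~\cite{kowalski} gives a recent
account, and draws attention to the case where $n$ is a power of $\log p$. In
the opposite direction, Parseval's identity yields
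\begin{equation}\label{parseval}
M(H)^2\geq \frac{n(p-n)}{p-1}\geq \frac n2 ,
\end{equation}
and it is known that $M(H)\gg_C n$ whenever $n\leq C\log p$ (see
Konyagin~\cite{konyagin}).

The following prediction was made by Montgomery, Vaughan and
Wooley~\cite{mvw} (see also the introduction of~\cite{hbk}).

\begin{conj}[Montgomery, Vaughan and Wooley, 1995]\label{conjmvw}
If $k\mid p-1$ and $p\nmid a$, then
\[
|S_k(p,a)|\leq\min\bigl\{(k-1)\sqrt p,\ (1+\eta)\sqrt{2kp\log(kp)}\bigr\},
\]
where $\eta\to0$ as $k$ and $p/k$ tend to infinity.
\end{conj}

Thus, if we put
\[
\Theta:=\limsup_{\substack{k,\;p/k\to\infty\\ k\mid p-1}}\
\max_{p\nmid a}\frac{|S_k(p,a)|}{\sqrt{2kp\log(kp)}},
\]
the conjecture says that $\Theta\leq1$. Even the weaker statement
$\Theta<\infty$ would give $M(H)\ll\sqrt{n\log p}$, and would therefore locate
the threshold for equidistribution exactly, as follows.

\begin{conj}\label{conjequi}
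For subgroups $H\leq \F_p^*$ we have $M(H)=o(|H|)$ as $|H|/\log p\to\infty$.
\end{conj}

One way to arrive at Conjecture~\ref{conjmvw} is to model the sums over the $k$
cosets of $H$ by Gaussians of variance $n$. Each of them then exceeds
$(1+\eta)\sqrt{2n\log(kp)}$ with probability at most $(kp)^{-1-2\eta}$, and
these probabilities have a finite sum over all cosets, all $k\mid p-1$ and all
$p$. The model ignores linear relations between the elements of $H$. We shall
see that when $n$ has many small prime factors, such relations make the far
tail much heavier than a Gaussian one.

\subsection{Statement of results}
Our basic result is an unconditional lower bound for subgroups generated by a
fixed integer, or more generally by a fixed algebraic integer. Recall that the
Mahler measure of a monic polynomial with roots $\beta_1,\dots,\beta_d$ is
$\prod_i\max\{1,|\beta_i|\}$.

\begin{thm}\label{thmmain}
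Fix a monic irreducible polynomial $f\in\Z[X]$ with Mahler measure $\Mah>1$.
Let $g\in\F_p^*$ be a root of $f$, let $H$ be the subgroup generated by $-1$
and $g$, and put $n=|H|$. If $H\neq\F_p^*$, then as $p\to\infty$ we have
\[
M(H)\geq(1+o(1))\min\Bigl\{n,\ \frac{n}{\varphi(n)}\cdot
\frac{\log p}{\log\Mah}\Bigr\}.
\]
\end{thm}

What matters here is the factor $n/\varphi(n)$, which is unbounded. To exploit
it, fix an integer $b\geq2$, let $\Phi_n$ be the $n$-th cyclotomic polynomial,
let $P(\cdot)$ denote the largest prime factor, and for $n\geq 2$ set
\[
\lambda_b(n):=\frac{\log P(\Phi_n(b))}{\log\Phi_n(b)}\in(0,1].
\]
If the numbers $\Phi_n(b)$ factor in anything like the manner of random
integers of their size, then $\lambda_b(n)$ is usually bounded away from zero.
We need much less than this.

\begin{hyp}
For some $b\geq2$ and some $c>0$, there is a sequence of even integers $n$
along which $n/\varphi(n)\to\infty$ and $\lambda_b(n)\geq c$.
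\end{hyp}

\begin{thm}\label{thmcyclo}
For every integer $b\geq2$ we have, unconditionally,
\begin{equation}\label{thetalower}
\Theta^2\geq\frac1{4\log b}\
\limsup_{\substack{n\to\infty\\ n\ \mathrm{even}}}\
\frac{n}{\varphi(n)}\lambda_b(n).
\end{equation}
If Hypothesis L holds, then $\Theta=\infty$, and there is a sequence of
subgroups $H\leq\F_p^*$ with $|H|/\log p\to\infty$ and
$M(H)\geq(c+o(1))|H|$. So in that case Conjectures~\ref{conjmvw}
and~\ref{conjequi} are both false.
\end{thm}

For example, Conjecture~\ref{conjmvw} is false if $\Phi_n(2)$ has a prime
factor larger than its square root for infinitely many multiples $n$ of
$2\cdot3\cdot5\cdots19$. Indeed, such $n$ satisfy
$n/\varphi(n)>5.8>8\log2$.

If one only wishes to contradict the constant in Conjecture~\ref{conjmvw}, two
familiar families of primes will serve. Let $L_r$ denote the $r$-th Lucas
number.

\begin{thm}\label{thmlucas}
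If $L_r$ is prime for infinitely many primes $r$, then
\[
\Theta\geq\Bigl(2\log\frac{1+\sqrt5}2\Bigr)^{-1/2}=1.019\ldots.
\]
If $|(1+i)^r-1|^2$ is prime for infinitely many primes $r$, then
\[
\Theta\geq(\log2)^{-1/2}=1.201\ldots.
\]
\end{thm}

The second family consists of the norms of the Gaussian Mersenne
primes~\cite{bi}. Theorem~\ref{thmlucas} is an elementary variant of the well
known fact that the powers of $2$ modulo a Mersenne prime show no cancellation.
Mersenne primes themselves give only the ratio $(2\log2)^{-1/2}=0.849\ldots$
in this way.

Let us explain where Theorem~\ref{thmmain} comes from, taking $g=2$. To make
the fractions $2^ja/p$ close to integers for all $j<J$, it is enough to confine
$a/p$ to an interval of length about $2^{-J}$. If $m\mid n$, then $H$ also
contains the group $\mu_m$ of $m$-th roots of unity in $\F_p$, and we would
like to do the same for $\zeta a$, for every $\zeta\in\mu_m$. This looks like
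$m$ conditions, but all the $\zeta$ are small integer combinations of just
$\varphi(m)$ of them. So we can control $mJ$ terms of the sum at the price of
restricting $a$ to a set of density about $2^{-J\varphi(m)}$, which we can
afford until $2^{J\varphi(m)}$ reaches $p$. A positivity argument then shows
that, for a suitable $a$, the remaining terms do not cancel the ones we
control.

\vspace{12pt}
We cannot prove that there are infinitely many primes of the kinds required in
Hypothesis L or Theorem~\ref{thmlucas}. Our last two results use only primes
in arithmetic progressions, and are unconditional.

\begin{thm}\label{thmuncond}
Fix $0<\epsilon<1$, let $y$ be large in terms of $\epsilon$, and let $n$ be the
product of the primes up to $y$. Then for every prime $p\equiv1\pmod n$ with
\[
n\leq(2e^{\gamma}-\epsilon)\log p ,
\]
the subgroup $H\leq\F_p^*$ of order $n$ satisfies $M(H)\geq(1-\epsilon)n$. Here
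$\gamma$ is Euler's constant. Consequently
$\Theta\geq\sqrt{e^{\gamma}/2}=0.943\ldots$.
\end{thm}

For a typical single prime, the Gaussian model predicts
$M(H)\leq(1+o(1))\sqrt{2n\log k}$. At the end of its range,
Theorem~\ref{thmuncond} exceeds this by a factor close to
$e^{\gamma/2}=1.33\ldots$, and does so for every prime in the progression.

\begin{thm}\label{thmdoubling}
For infinitely many primes $p$ there is a set $A\subseteq\F_p^*$ such that
$|A\cdot A|<2|A|$,
\[
|A|=\Bigl(\frac{e^{\gamma}}{\log2}+o(1)\Bigr)\log p\,\log\log\log p,
\qquad\text{and}\qquad M(A)=(1+o(1))|A| .
\]
\end{thm}

The set in question is $\mu_m\cdot\{1,2,\dots,2^{J-1}\}$. The only role of
Hypothesis L in Theorem~\ref{thmcyclo} is to supply primes for which a set of
this shape fills a positive proportion of the subgroup that it generates.

Several of our ingredients are standard. The positivity argument is a form of
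the resonance method (see Soundararajan~\cite{sound}). The fact that a subgroup
of order $n$ has only $\varphi(n)$ additive degrees of freedom is used by
Cipra, Cochrane and Pinner~\cite{ccp} for Waring's problem modulo $p$, and by
Duke, Garcia and Lutz~\cite{dgl} to describe these sums when $n$ is fixed.
Venkatesh~\cite{venkatesh} exploited large values of $n/\varphi(n)$ in
cyclotomic lattices to construct sphere packings. Counting sums of powers of an
algebraic integer by its Mahler measure goes back to Garsia~\cite{garsia}.
Finally, Konyagin, Shparlinski and Vyugin~\cite[Section 6]{ksv} used an
unproved lower bound for prime factors of $2^n-1$ to produce small subgroups
satisfying special algebraic relations.

\subsection{Discussion and open questions}
We have not disproved either conjecture unconditionally, and Hypothesis L is
far beyond what is known. Stewart~\cite{stewart} proved that
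\[
P(\Phi_n(b))>n\exp\Bigl(\frac{\log n}{104\log\log n}\Bigr)
\]
for large $n$, whereas we need a bound that is exponential in $\varphi(n)$,
though only along a subsequence. Read in the contrapositive,
\eqref{thetalower} says that a proof of Conjecture~\ref{conjmvw} would also
prove
\[
\log P(\Phi_n(2))\leq\bigl(4(\log2)^2+o(1)\bigr)\frac{\varphi(n)^2}{n}
\]
for all large even $n$. We know of no reason why these numbers should always
be so smooth.

Two questions suggest themselves.
\begin{enumerate}
\item Can one prove unconditionally that $\Theta>1$?
\item Is it true that $M(H)\ll\sqrt{|H|\log p\,\log\log\log p}$ for all
subgroups $H$ and all large $p$?
\end{enumerate}

For the first question, it would suffice to replace $2e^{\gamma}=3.56\ldots$
in Theorem~\ref{thmuncond} by a constant larger than $4$, even along a very
sparse sequence of primes. The bound in the second would be best possible if
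Hypothesis L holds along a sequence of primorials, since then
$n/\varphi(n)\asymp\log\log\log p$ in the proof of Theorem~\ref{thmcyclo}.
Nothing in this paper conflicts with the weaker prediction
$S_k(p,a)\ll_{\epsilon}(kp)^{1/2+\epsilon}$, which also appears in~\cite{mvw}.

\section{Tools for Theorems \ref{thmmain}, \ref{thmuncond} and
\ref{thmdoubling}}
For an integer $R\geq2$, let $\nu_R$ be the probability measure on $\Z$ that is
supported on $\{1,\dots,R\}$, and is proportional there to
$\sin(\pi c/(R+1))$. Put $\rho_R:=\cos(\pi/(R+1))$. Then
\begin{equation}\label{subharm}
\nu_R(c-1)+\nu_R(c+1)\geq2\rho_R\,\nu_R(c)\qquad\text{for all }c\in\Z .
\end{equation}
Indeed, there is equality for $1\leq c\leq R$, and for other $c$ the right hand
side vanishes.

Our first tool says that $M(H)$ is large whenever $H$ has a large subset whose
random linear combinations often collide.

\begin{prob}\label{resonance}
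Let $A\subseteq H\subseteq\F_p$ be any sets. Let $(c_x)_{x\in A}$ be
independent random variables with law $\nu_R$, and put
\[
Y:=\sum_{x\in A}c_xx\in\F_p,\qquad
\kappa:=\sum_{y\in\F_p}\PP(Y=y)^2 .
\]
If $\kappa\geq|H|/p$, then $M(H)\geq\rho_R|A|-1$.
\end{prob}

\begin{proof}[Proof of Probability Result \ref{resonance}]
Write $w(y)=\PP(Y=y)$ and $\widehat w(a)=\sum_yw(y)e(ay/p)$. For every
$h\in\F_p$, orthogonality gives
\[
I(h):=\frac1p\sum_{a\in\F_p}|\widehat w(a)|^2\cos\Bigl(\frac{2\pi ah}p\Bigr)
=\frac12\sum_{y\in\F_p}w(y)\bigl(w(y-h)+w(y+h)\bigr).
\]
In particular $I(h)\geq0$ for all $h$, and $I(0)=\kappa$.

Now let $x\in A$, and let $w_x$ be the law of $Y-c_xx$. By independence we have
$w(y)=\sum_{c\in\Z}\nu_R(c)w_x(y-cx)$, and so \eqref{subharm} implies
\[
w(y-x)+w(y+x)=\sum_{c\in\Z}\bigl(\nu_R(c-1)+\nu_R(c+1)\bigr)w_x(y-cx)
\geq2\rho_R\,w(y).
\]
Thus $I(x)\geq\rho_R\kappa$ for $x\in A$. Summing over $h\in H$, and separating
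the term $a=0$, where $\widehat w(0)=1$, we obtain
\[
\rho_R|A|\kappa\leq\sum_{h\in H}I(h)
=\frac1p\sum_{a\in\F_p}|\widehat w(a)|^2\,\mathrm{Re}\sum_{h\in H}e(ah/p)
\leq\frac{|H|}p+\kappa M(H).
\]
The result follows on dividing by $\kappa$.
\end{proof}

By the Cauchy--Schwarz inequality, $\kappa$ is at least the reciprocal of the
number of values taken by $Y$. This will be enough for Theorems~\ref{thmmain}
and~\ref{thmdoubling}. For Theorem~\ref{thmuncond} we need a finer bound, which
is a standard consequence of the maximum entropy property of the Gaussian.

\begin{prob}\label{entropy}
Let $Z$ be a random vector taking finitely many values in $\Z^s$, with
covariance matrix $\Sigma$. Then
\[
\sum_{z}\PP(Z=z)^2\geq(2\pi e)^{-s/2}\det\bigl(\Sigma+\tfrac1{12}I\bigr)^{-1/2}.
\]
\end{prob}

\begin{proof}[Proof of Probability Result \ref{entropy}]
By Jensen's inequality, the left hand side is at least $e^{-\mathcal H}$, where
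$\mathcal H=-\sum_z\PP(Z=z)\log\PP(Z=z)$. Let $U$ be uniform on
$[-1/2,1/2)^s$ and independent of $Z$. Then $Z+U$ has differential entropy
$\mathcal H$ and covariance matrix $\Sigma+I/12$. Among all densities with a
given covariance matrix, the Gaussian has the largest differential entropy
(see \cite[Chapter 8]{ct}). Hence
$\mathcal H\leq\frac12\log\bigl((2\pi e)^s\det(\Sigma+I/12)\bigr)$.
\end{proof}

\vspace{12pt}
Next we record the linear relations between roots of unity. Here and below,
$\ell$ always denotes a prime.

\begin{numb}\label{roots}
Let $m\geq2$ be a squarefree divisor of $p-1$. There exist
$\omega_1,\dots,\omega_{\varphi(m)}\in\mu_m$, and a $\varphi(m)\times m$ matrix
$T=(t_{i,\zeta})$ with entries in $\{0,\pm1\}$, such that
\[
\zeta=\sum_{i=1}^{\varphi(m)}t_{i,\zeta}\,\omega_i
\qquad\text{for all }\zeta\in\mu_m .
\]
Moreover, every eigenvalue of the real matrix $TT^{\mathsf t}$ is at least $1$,
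and
\[
\log\det(TT^{\mathsf t})=\varphi(m)\sum_{\ell\mid m}\frac{\log\ell}{\ell-1}.
\]
\end{numb}

\begin{proof}[Proof of Number Theory Result \ref{roots}]
Suppose first that $m=\ell$, and let $\xi$ generate $\mu_\ell$. Take
$\omega_i=\xi^i$ for $1\leq i\leq\ell-1$. Since
$1=-\xi-\dots-\xi^{\ell-1}$, we may use the matrix $T_\ell$ consisting of a
column of $-1$'s followed by the identity matrix. Then $T_\ell T_\ell^{\mathsf t}$
is the sum of the identity and the all ones matrix. It has the eigenvalue
$\ell$ once, and the eigenvalue $1$ with multiplicity $\ell-2$.

In general $\mu_m$ is the direct product of the groups $\mu_\ell$ with
$\ell\mid m$. We take the $\omega_i$ to be all products of one of the elements
just chosen for each $\ell$, and take $T$ to be the Kronecker product of the
$T_\ell$. Then $TT^{\mathsf t}$ is the Kronecker product of the matrices
$T_\ell T_\ell^{\mathsf t}$. So its eigenvalues are at least $1$, and its
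determinant is $\prod_{\ell\mid m}\ell^{\varphi(m)/(\ell-1)}$.
\end{proof}

\begin{numb}\label{mahler}
Let $f\in\Z[X]$ be monic and irreducible, of degree $d$ and Mahler measure
$\Mah$, and let $g\in\F_p$ be a root of $f$. If $C,J\geq1$ are integers, then
the sums
\[
\sum_{0\leq j<J}C_jg^j\qquad(C_j\in\Z,\ |C_j|\leq C)
\]
take at most $(3CJ)^d\,\Mah^J$ distinct values.
\end{numb}

\begin{proof}[Proof of Number Theory Result \ref{mahler}]
Let $\beta=\beta_1,\dots,\beta_d$ be the complex roots of $f$. There is a ring
homomorphism $\Z[\beta]\to\F_p$ sending $\beta$ to $g$, so it suffices to count
the numbers $\sum_jC_j\beta^j$. The $i$-th conjugate of such a number has
modulus at most $B_i:=CJ\max\{1,|\beta_i|\}^J$.

Embed $\Z[\beta]$ in $\R^{r_1}\times\C^{r_2}$ in the usual way, and give this
space the maximum norm. A non-zero algebraic integer has a conjugate of modulus
at least $1$, so the open balls of radius $1/2$ about distinct elements of
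$\Z[\beta]$ are disjoint. The balls about our numbers all lie in the product of
intervals and discs with radii $B_i+1/2$. Comparing volumes, there are at most
$\prod_{i=1}^d(2B_i+1)\leq(3CJ)^d\,\Mah^J$ of them.
\end{proof}

\section{Proof of Theorem \ref{thmmain}}
Let $d$ be the degree of $f$. Throughout this section $p$ is large in terms of
$f$, and implicit constants may depend on $f$. We isolate the main step, since
it will be used again for Theorem~\ref{thmdoubling}.

\begin{claim}\label{progression}
Let $m$ be a squarefree divisor of $p-1$ with $2\leq m\leq(\log p)^{1/7}$, and
put
\[
J_0:=\Bigl\lfloor\frac{\log p-\sqrt{\log p}}{\varphi(m)\log\Mah}\Bigr\rfloor .
\]
Let $1\leq J\leq J_0$, and suppose that the $mJ$ elements $\zeta g^j$, where
$\zeta\in\mu_m$ and $0\leq j<J$, are distinct. Then every set
$H\subseteq\F_p$ that contains them and has $|H|\leq\log^3p$ satisfies
\[
M(H)\geq\Bigl(1-\frac5{\log^2p}\Bigr)mJ-1 .
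\]
\end{claim}

\begin{proof}[Proof of Claim \ref{progression}]
We apply Probability Result~\ref{resonance} to the set $A$ of these $mJ$
elements, with $R=\lfloor\log p\rfloor$. Note that
$\rho_R\geq1-\pi^2/(2(R+1)^2)\geq1-5/\log^2p$. By Number Theory
Result~\ref{roots},
\[
Y=\sum_{\zeta\in\mu_m}\sum_{0\leq j<J}c_{\zeta g^j}\,\zeta g^j
=\sum_{i=1}^{\varphi(m)}\omega_i\sum_{0\leq j<J}C_{i,j}\,g^j,
\]
where the integers $C_{i,j}=\sum_{\zeta}t_{i,\zeta}\,c_{\zeta g^j}$ satisfy
$|C_{i,j}|\leq Rm$. Applying Number Theory Result~\ref{mahler} for each $i$, we
see that $Y$ takes at most $\bigl((3RmJ)^d\,\Mah^J\bigr)^{\varphi(m)}$ values.
Since $3RmJ\ll\log^3p$, it follows that
\begin{align*}
\log(|H|/\kappa)&\leq J\varphi(m)\log\Mah+O(m\log\log p)\\
&\leq\log p-\sqrt{\log p}+O\bigl((\log p)^{1/7}\log\log p\bigr).
\end{align*}
This is at most $\log p$ for large $p$. Thus $\kappa\geq|H|/p$, and the Claim
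follows.
\end{proof}

Observe that, uniformly for $m\leq(\log p)^{1/7}$, we have
\begin{equation}\label{mJ}
mJ_0=(1+o(1))\frac m{\varphi(m)}\cdot\frac{\log p}{\log\Mah}.
\end{equation}

\vspace{12pt}
Now let $H$ and $n$ be as in Theorem~\ref{thmmain}. If $n>\log^3p$, then
\[
\frac n{\varphi(n)}\log p\ll n^{1/3}\log\log n=o(\sqrt n),
\]
and the theorem follows from \eqref{parseval}, which applies because
$H\neq\F_p^*$. So we may assume that $n\leq\log^3p$.

We also have $n\gg\log p$. To see this, note that $f$ and $X^n-1$ have the
common root $g$ modulo $p$, so $p$ divides their resultant
$\prod_i(\beta_i^n-1)$. This integer has modulus at most $2^d\,\Mah^n$. It is
non-zero, because an irreducible polynomial with $\Mah>1$ does not vanish at a
root of unity.

Put $z=(\log\log p)/10$, and let $m$ be the product of those primes $\ell\leq z$
that divide $n$. Then $m\leq4^z\leq(\log p)^{1/7}$. Since $-1\in H$, both $n$
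and $m$ are even. The number of prime factors of $n$ that exceed $z$ is at most
$(\log n)/\log z\leq30z/\log z$, and therefore
\begin{equation}\label{phis}
\frac m{\varphi(m)}=\frac n{\varphi(n)}
\prod_{\substack{\ell\mid n\\ \ell>z}}\Bigl(1-\frac1\ell\Bigr)
\geq\frac n{\varphi(n)}\Bigl(1-\frac{30}{\log z}\Bigr).
\end{equation}

As $m\mid n$, we have $\mu_m\leq H$. As $-1\in\mu_m$, the quotient $H/\mu_m$,
which has order $n/m$, is generated by the image of $g$. So if we take
$J=\min\{J_0,n/m\}$, the elements $\zeta g^j$ in Claim~\ref{progression} are
distinct and lie in $H$. We conclude that
\[
M(H)\geq\Bigl(1-\frac5{\log^2p}\Bigr)\min\{mJ_0,n\}-1 .
\]
The minimum here is $\gg\log p$, so the final $-1$ is negligible. Inserting
\eqref{mJ} and \eqref{phis} gives Theorem~\ref{thmmain}.
\qed

\section{Proofs of Theorems \ref{thmcyclo} and \ref{thmlucas}}
We first note how lower bounds for $M(H)$ translate into lower bounds for
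$\Theta$. If $H\leq\F_p^*$ has order $n$ and index $k$, then
$\max_{p\nmid a}|S_k(p,a)|\geq kM(H)-1$, whilst
$2kp\log(kp)\leq4k(kn+1)\log p$. Hence, along any sequence of subgroups for
which $n\to\infty$ and $k\to\infty$, we have
\begin{equation}\label{translate}
\Theta^2\geq\limsup\frac{M(H)^2}{4n\log p}.
\end{equation}

\subsection{Prime factors of cyclotomic numbers}
Write $\lambda=\lambda_b(n)$ and $p=P(\Phi_n(b))$. From the formula
\[
\Phi_n(b)=b^{\varphi(n)}\prod_{r\mid n}(1-b^{-r})^{\mu(n/r)},
\]
where $\mu$ is the M\"obius function, we get
$\log\Phi_n(b)=\varphi(n)\log b+O(1)$. Thus
\begin{equation}\label{logp}
\log p=(1+o(1))\lambda\varphi(n)\log b\qquad\text{as }n\to\infty .
\end{equation}

Consider any sequence of even $n\to\infty$ along which $\lambda n/\varphi(n)$
is bounded away from zero. (If there is no such sequence, then
\eqref{thetalower} is trivial.) By \eqref{logp},
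\[
\log p\gg\varphi(n)^2/n\gg n/(\log\log n)^2 .
\]
In particular $p>n$ eventually. A prime that divides $\Phi_n(b)$ but not $n$
is one modulo which $b$ has order exactly $n$. So the subgroup $H$ generated by
$b$ has order $n$, and its index tends to infinity. It contains $-1$ because $n$
is even.

We can now apply Theorem~\ref{thmmain} with $f=X-b$ and $\Mah=b$. Using
\eqref{logp} and $\lambda\leq1$, this gives
\begin{equation}\label{bias}
M(H)\geq(1+o(1))\lambda n ,
\end{equation}
and therefore
\[
\frac{M(H)^2}{4n\log p}\geq(1+o(1))\frac{\lambda n}{4\varphi(n)\log b}.
\]
Together with \eqref{translate}, this proves \eqref{thetalower}.

If Hypothesis L holds, then the right hand side of \eqref{thetalower} is
infinite. Moreover, along the sequence provided by the hypothesis,
\eqref{bias} gives $M(H)\geq(c+o(1))|H|$, and \eqref{logp} gives
\[
\frac{|H|}{\log p}\geq(1+o(1))\frac n{\varphi(n)\log b}\to\infty .
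\]
This proves Theorem~\ref{thmcyclo}.
\qed

\subsection{Lucas primes and Gaussian Mersenne primes}
In these two cases we can write down a suitable additive character explicitly.
Recall that every non-trivial additive character of $\F_p$ has the form
$x\mapsto e(ax/p)$ with $p\nmid a$. Let $r$ be a large prime.

Suppose first that $p=L_r$ is prime. Put $\alpha=(1+\sqrt5)/2$, with conjugate
$\alpha'=-1/\alpha$, and put $\varpi=\alpha^r-1$. The norm of $\varpi$ is
$(\alpha\alpha')^r-L_r+1=-p$, so $\Z[\alpha]/(\varpi)\cong\F_p$. In this field
$\alpha^r=1$, and $\alpha\neq1$ because $\alpha-1$ is a unit of $\Z[\alpha]$.
So the elements $\pm\alpha^j$ with $0\leq j<r$ form a subgroup $H$ of order
$n=2r$.

The dual of $\Z[\alpha]$ under the trace form is $\Z[\alpha]/\sqrt5$. Hence
\[
\psi(x):=e\bigl(\mathrm{Tr}\bigl(x/(\varpi\sqrt5)\bigr)\bigr)
\]
defines a non-trivial additive character of $\Z[\alpha]/(\varpi)$. For
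$0\leq j<r$ we have
\[
\Bigl|\mathrm{Tr}\Bigl(\frac{\pm\alpha^j}{\varpi\sqrt5}\Bigr)\Bigr|
\leq\frac{\alpha^j}{\alpha^r-1}+\frac{\alpha^{-j}}{1+\alpha^{-r}}
\ll\alpha^{j-r}+\alpha^{-j},
\]
and these bounds have sum $O(1)$. It follows that $M(H)=2r+O(1)$. Since
$\log p=r\log\alpha+o(1)$, the quotient in \eqref{translate} tends to
$1/(2\log\alpha)$.

Suppose next that $\varpi=(1+i)^r-1$ has prime norm $p$, so that
$\Z[i]/(\varpi)\cong\F_p$. In this field $i$ has order $4$. Also $1+i$ has
order $r$, because $(1+i)-1$ is a unit of $\Z[i]$. So the elements $i^s(1+i)^j$
with $0\leq s<4$ and $0\leq j<r$ form a subgroup $H$ of order $n=4r$. The
character $\psi(x):=e(\mathrm{Re}(x/\varpi))$ is well defined modulo $\varpi$,
and is non-trivial because $1/\varpi\notin\Z[i]$. Since
$|i^s(1+i)^j/\varpi|\ll2^{(j-r)/2}$, we get $M(H)=4r+O(1)$. This time
$\log p=r\log2+o(1)$, so the quotient in \eqref{translate} tends to $1/\log2$.

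In both cases the order and the index of $H$ tend to infinity with $r$, and
Theorem~\ref{thmlucas} follows.
\qed

\section{Proofs of Theorems \ref{thmuncond} and \ref{thmdoubling}}
We shall use Mertens' estimates in the form
\begin{equation}\label{mertens}
\prod_{\ell\leq y}\Bigl(1-\frac1\ell\Bigr)=\frac{e^{-\gamma}+o(1)}{\log y},
\qquad
\sum_{\ell\leq y}\frac{\log\ell}{\ell-1}=\log y+O(1).
\end{equation}
We shall also use a consequence of the Siegel--Walfisz theorem: if $X$ is large
and $q\leq\log^2X$, then $[X,2X]$ contains a prime congruent to $1$ modulo $q$.
See~\cite{mv} for both.

\subsection{Subgroups of primorial order}
Let $n$, $p$ and $H=\mu_n$ be as in Theorem~\ref{thmuncond}. We apply
Probability Result~\ref{resonance} with $A=H$ and $R=\lfloor\log y\rfloor$. Let
$T$ be the matrix from Number Theory Result~\ref{roots} with $m=n$, and put
$Z=T\mathbf c$, where $\mathbf c=(c_\zeta)_{\zeta\in H}$. Then
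$Y=\sum_iZ_i\omega_i$ is a function of $Z$, so
\[
\kappa\geq\sum_z\PP(Z=z)^2 .
\]

The covariance matrix of $Z$ is $\Sigma=\sigma^2TT^{\mathsf t}$, where
$\sigma^2\leq(R-1)^2/4$ is the variance of $\nu_R$. Every eigenvalue $t$ of
$TT^{\mathsf t}$ is at least $1$, and so satisfies
$\sigma^2t+1/12\leq R^2t$. Hence
$\det(\Sigma+I/12)\leq R^{2\varphi(n)}\det(TT^{\mathsf t})$. Probability
Result~\ref{entropy} and \eqref{mertens} now give
\begin{align*}
\log\frac1\kappa
&\leq\frac{\varphi(n)}2\Bigl(\log(2\pi eR^2)
+\sum_{\ell\leq y}\frac{\log\ell}{\ell-1}\Bigr)\\
&=\frac{\varphi(n)}2\bigl(\log y+O(\log\log y)\bigr)
=(1+o(1))\frac n{2e^{\gamma}}
\end{align*}
as $y\to\infty$, uniformly in $p$. Since $\log p\geq n/(2e^{\gamma}-\epsilon)$,
it follows that $\kappa\geq n/p$ once $y$ is large. Therefore
$M(H)\geq\rho_Rn-1\geq(1-\epsilon)n$ for large $y$, as claimed.

Finally, take $X=\exp(n/(2e^{\gamma}-\epsilon))$, and choose a prime
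$p\equiv1\pmod n$ in $[X,2X]$. Letting $y\to\infty$ in \eqref{translate} gives
$\Theta^2\geq(1-\epsilon)^2(2e^{\gamma}-\epsilon)/4$. As $\epsilon$ was
arbitrary, $\Theta^2\geq e^{\gamma}/2$, and Theorem~\ref{thmuncond} is proved.
\qed

\subsection{Sets of small doubling}
Let $y$ be large, let $m$ be the product of the primes up to $y$, and choose a
prime $p\equiv1\pmod m$ with $\exp(m^7)\leq p\leq2\exp(m^7)$. Then
$m\leq(\log p)^{1/7}$. We use Claim~\ref{progression} with $f=X-2$, $g=2$ and
$J=J_0$, and put
\[
A:=\{\zeta2^j:\ \zeta\in\mu_m,\ 0\leq j<J\}.
\]

We must check that these $mJ$ elements are distinct. If not, then
$2^r\in\mu_m$ for some $0<r<J$. Writing $m'\mid m$ for the order of $2^r$
modulo $p$, we would have $p\mid\Phi_{m'}(2^r)$. This is impossible, because
\[
0<\Phi_{m'}(2^r)\leq(2^r+1)^{\varphi(m')}\leq2^{J\varphi(m)}<p .
\]

Thus $|A|=mJ$, whereas $|A\cdot A|\leq m(2J-1)<2|A|$. Since $\log m\asymp y$,
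we have $\log\log\log p=\log y+O(1)$. So \eqref{mJ} and \eqref{mertens} give
\[
|A|=\Bigl(\frac{e^{\gamma}}{\log2}+o(1)\Bigr)\log p\,\log\log\log p .
\]
In particular $|A|\leq\log^3p$, and Claim~\ref{progression} with $H=A$ shows
that $M(A)=(1+o(1))|A|$. Letting $y\to\infty$ proves
Theorem~\ref{thmdoubling}.
\qed

\begin{thebibliography}{99}

\bibitem{bi} P. Berrizbeitia, B. Iskra. Gaussian Mersenne and Eisenstein
Mersenne primes. \emph{Math. Comp.}, \textbf{79}, pp 1779--1791. 2010

\bibitem{bourgain} J. Bourgain. Multilinear exponential sums in prime fields
under optimal entropy condition on the sources. \emph{Geom. Funct. Anal.},
\textbf{18}, pp 1477--1502. 2009

\bibitem{bgk} J. Bourgain, A. A. Glibichuk, S. V. Konyagin. Estimates for the
number of sums and products and for exponential sums in fields of prime order.
\emph{J. London Math. Soc.}, \textbf{73}, pp 380--398. 2006

\bibitem{ccp} J. A. Cipra, T. Cochrane, C. Pinner. Heilbronn's conjecture on
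Waring's number (mod $p$). \emph{J. Number Theory}, \textbf{125},
pp 289--297. 2007

\bibitem{ct} T. M. Cover, J. A. Thomas. \emph{Elements of Information Theory.}
Second edition, Wiley. 2006

\bibitem{dgl} W. Duke, S. R. Garcia, B. Lutz. The graphic nature of Gaussian
periods. \emph{Proc. Amer. Math. Soc.}, \textbf{143}, pp 1849--1863. 2015

\bibitem{garsia} A. M. Garsia. Arithmetic properties of Bernoulli convolutions.
\emph{Trans. Amer. Math. Soc.}, \textbf{102}, pp 409--432. 1962

\bibitem{hbk} D. R. Heath-Brown, S. V. Konyagin. New bounds for Gauss sums
derived from $k$th powers, and for Heilbronn's exponential sum. \emph{Quart. J.
Math.}, \textbf{51}, pp 221--235. 2000

\bibitem{konyagin} S. V. Konyagin. \emph{Exponential sums over multiplicative
groups in fields of prime order and related combinatorial problems.} Lecture
notes.

\bibitem{ksv} S. V. Konyagin, I. E. Shparlinski, I. V. Vyugin. Polynomial
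equations in subgroups and applications. arXiv:2005.05315

\bibitem{kowalski} E. Kowalski. Exponential sums over small subgroups,
revisited. arXiv:2401.04756

\bibitem{mv} H. L. Montgomery, R. C. Vaughan. \emph{Multiplicative Number
Theory I: Classical Theory.} Cambridge University Press. 2007

\bibitem{mvw} H. L. Montgomery, R. C. Vaughan, T. D. Wooley. Some remarks on
Gauss sums associated with $k$th powers. \emph{Math. Proc. Cambridge Philos.
Soc.}, \textbf{118}, no. 1, pp 21--33. 1995

\bibitem{sound} K. Soundararajan. Extreme values of zeta and $L$-functions.
\emph{Math. Ann.}, \textbf{342}, pp 467--486. 2008

\bibitem{stewart} C. L. Stewart. On divisors of Lucas and Lehmer numbers.
\emph{Acta Math.}, \textbf{211}, pp 291--314. 2013

\bibitem{venkatesh} A. Venkatesh. A note on sphere packings in high dimension.
\emph{Int. Math. Res. Not.}, no. 7, pp 1628--1642. 2013

\end{thebibliography}
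\end{document}
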